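\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,a4}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\EE}{{\mathbb{E}}}
\newcommand{\cG}{{\cal G}}
\def\ga{\alpha}
\def\gl{\lambda}
\def\go{\omega}
\def\gk{\kappa}

\newtheorem{defi}{Definition}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{coro}{Corollary}
\newtheorem{theo}{Theorem}
\newenvironment{demo}{\par\noindent {\it Proof.--} }{\hfill$\square$\par\medskip}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Fluctuations of the nodal defect on metric graphs with pendant edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon, Band and Berkolaiko conjectured that, on a metric graph with $\beta$
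independent cycles, the nodal defect has a variance of order $\beta$. We
prove the lower bound for an arbitrary graph to which enough pendant edges
have been attached; three per edge always suffice. More precisely, no set of
$o(\sqrt\beta)$ values carries a positive proportion of the eigenfunctions.
The proof combines the interpretation of the defect as a Morse index with a
holomorphic square root of the probability density.
\end{abstract}

\section{Introduction}

The nodal defect (or surplus) of the $n$-th eigenfunction of a graph is its
number of zeros minus $n-1$. It lies between $0$ and the number $\beta$ of
independent cycles. It is the Morse index of the eigenvalue as a function of
a magnetic field, by the theorem of Berkolaiko \cite{Be} and Colin de
Verdi\`ere \cite{CdV1}; see \cite{BW} for metric graphs.

On a metric graph with rationally independent lengths, the defect has a
limiting distribution along the spectrum, of mean $\beta/2$ \cite{ABB1}.
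Following a suggestion of \cite{GSW}, Alon, Band and Berkolaiko
\cite[Conjecture 3.1]{ABB2} conjectured that, uniformly over all graphs and
lengths, its variance lies between $\beta/C$ and $C\beta$ and its shape
becomes Gaussian as $\beta\to\infty$. They proved this for graphs with
disjoint cycles, for stowers (one central vertex) and for mandarins (two
vertices). In these cases the defect is, up to a small error, an explicit
sum of independent variables. The conjecture is presented as open in the
survey \cite{BGn}. The Gaussian part of a discrete analogue \cite{AG} is
refuted in \cite{AMU}.

On a lattice or an expander no such decomposition is available. Changing one
length may change the eigenfunction everywhere, and the contributions of
distant cycles could conspire to keep the defect almost constant. We show
that this does not happen as soon as the graph carries enough pendant edges.
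Attaching them does not change the cycles, and we assume nothing about the
geometry of the underlying graph or the localization of the eigenfunctions.
Our result settles only a part of the conjecture: we do not prove the upper
bound or a limit theorem, and we do not treat graphs without pendant edges.

Section~\ref{sec:notation} fixes the notation, and
Section~\ref{sec:statement} contains the result and an outline of the
argument. The proof occupies Sections~\ref{sec:qf} to \ref{sec:count}. Two
auxiliary facts are proved in Appendices~\ref{app:cauchy} and
\ref{app:inner}.

\section{Notation}
\label{sec:notation}

Let $G=(X,E)$ be a finite connected graph with degrees $d_v\geq 3$. Loops
and multiple edges are allowed. We put $\beta=1+\#E-\#X$, so that
$\#E\leq 3\beta$.

Fix $K\geq 1$. We build a graph $\Gamma$ as follows. Insert a vertex $w_e$ in
each edge $e$ and attach one pendant edge, or {\it tail}, to it. At each
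$v\in X$ attach $m_v$ tails, where
\begin{equation}\label{equ:K}
 m_v\geq d_v/K~.
\end{equation}
We put $Y=X\cup\{w_e~|~e\in E\}$ and $m_{w_e}=1$. The $2\#E$ edges of
$\Gamma$ which are not tails are called {\it inner}. The graph $\Gamma$ has
$\beta$ independent cycles, no loop and no vertex of degree $2$.

We give the edges $j$ of $\Gamma$ rationally independent lengths $\ell_j$ and
consider the Laplacian with Kirchhoff conditions. We write $\sigma$ for the
nodal defect and $\Prob$ for the natural density along the spectrum.

An eigenfunction $f$ with eigenvalue $k^2$ has {\it phases}
$\gk_j=k\ell_j\in\R/2\pi\Z$. After rescaling to $k=1$, the quantity
$A_j^2=f^2+f'^2$ is constant along the edge $j$. Let $\Sigma$ be the set of
phase vectors $\gk$ for which the equation $f''=-f$ with Kirchhoff conditions
has a non-zero solution. We use the following facts, valid for graphs without
loops \cite{BG,CdV2,ABB1,ABB2}. There are probability measures $\mu_j$ on
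$\Sigma$, one for each edge and independent of the lengths, such that:
\begin{itemize}
\item[(a)] for $\mu_j$-almost every $\gk$, the solution is unique up to a
factor and vanishes at no vertex, and $\sigma$ is a function of $\gk$;
\item[(b)] $\Prob(\sigma=n)=\sum_j\ell_j\,\mu_j(\sigma=n)/\sum_j\ell_j$;
\item[(c)] under $\mu_j$, the phases $\gk_l$, $l\ne j$, are independent and
uniform, and $A_l^2\,\mu_j=A_j^2\,\mu_l$ for all $j,l$.
\end{itemize}
Up to a constant, $\mu_j$ is the area measure of $\Sigma$ multiplied by the
$j$-th component of the unit normal, which is proportional to $(A_j^2)$.

For an inner edge $j$ we put $s_j=1/\sin\gk_j$, and for $x\in Y$,
\[ a_x=\sum_{j~{\rm inner~at}~x}\cot\gk_j~,\qquad
   V_x=a_x-\sum_{j~{\rm tail~at}~x}\tan\gk_j~. \]
Let $M$ be the symmetric $Y\times Y$ matrix with $M_{xx}=V_x$ and
$M_{xx'}=-\sum s_j$, the sum being over the inner edges joining $x$ to $x'$.
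The vertex conditions read $Mf=0$. For $U\subset Y$, $M_U$ is the
corresponding principal submatrix. We abbreviate $t_e=V_{w_e}$ and
$a_e=a_{w_e}$.

The letters $c$ and $C$ denote positive constants, with subscripts showing
what they depend on. We will use twice the elementary bound
\begin{equation}\label{equ:cos}
 \PP(\cos(\gk-\gk_0)\in J)\leq C|J|^{1/2}
\end{equation}
for a uniform phase $\gk$ and an interval $J$.

\section{Statement of the Theorem}
\label{sec:statement}

\begin{theo}\label{theo:main}
For every $K\geq1$ and $\eta>0$ there is a constant $C_{K,\eta}$ with the
following property. For every graph $\Gamma$ as above, all rationally
independent lengths and every finite set $I\subset\Z$,
\[ \Prob(\sigma\in I)\leq \eta+C_{K,\eta}\,\frac{\#I}{\sqrt\beta}~. \]
\end{theo}

Taking $\eta=1/4$ and for $I$ the integers within $c_K\sqrt\beta$ of
$\beta/2$, we get the conjectured lower bound.

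\begin{coro}
There are $c_K>0$ and $\beta_K$ such that $\Var\sigma\geq c_K\,\beta$
whenever $\beta\geq\beta_K$.
\end{coro}

Any vague limit of the laws of $(\sigma-\beta/2)/\sqrt\beta$ as
$\beta\to\infty$ gives a mass at most $\eta+C_{K,\eta}|O|$ to each open set
$O$. Since $\eta$ is arbitrary, we also get the

\begin{coro}
For fixed $K$, every such limit is absolutely continuous.
\end{coro}

\begin{rem}
For $K=1$ we may take $m_v=d_v$. This means that each edge of $G$ receives
three tails, one at each end and one in between. The constants are then
absolute and $G$ is arbitrary. If the degrees of $G$ are bounded, one tail at
each point of $Y$ is enough.
\end{rem}

\begin{rem}
The order $\sqrt\beta$ cannot be improved. If $G$ is a trivalent tree with a
loop at each leaf, the cycles of $\Gamma$ are disjoint and $\sigma$ is
binomial \cite{ABB1}.
\end{rem}

By (b), it is enough to prove the inequality of Theorem~\ref{theo:main} for
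each $\mu_j$. The case of an inner edge is reduced to that of a tail in
Appendix~\ref{app:inner}.

\medskip
{\bf Convention:} {\it Until the end of Appendix~\ref{app:cauchy}, we fix a
tail $o$, attached at $y\in Y$, and we put $\PP=\mu_o$. We normalize $f(y)=1$
and denote by $E'$ the set of $e\in E$ with $w_e\ne y$.}
\medskip

Thus $f$ is determined by the equations $(Mf)(x)=0$, $x\ne y$. Given the inner
phases, the $V_x$, $x\neq y$, are independent Cauchy variables of center $a_x$
and scale $m_x$.

Here is the idea of the proof. The defect is the index of a quadratic form $H$
on the cycle space. If we freeze the inner phases and the values of $f$ on
$X$, there remains one real variable $t_e$ per edge, and $H$ is affine and
monotone in each of them. Their joint density is $|\det H|$ times explicit
factors.

The determinant couples all the edges, and we have no bound on the
correlations it creates. However, after suitable changes of sign it has no
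zero when the $t_e$ lie in the upper half-plane. The density is therefore
$|\psi|^2$ with $\psi$ holomorphic. Multiplying $\psi$ by a function of the
index produces, for each edge $e$, a component which is antiholomorphic in
$t_e$ and holomorphic in the other variables. These components are {\it
exactly} orthogonal, however strong the correlations are. It remains to check
that at least $\beta/2$ of them are not small. This is a quantitative version
of the fact that at least $\beta$ edges of $G$ are not bridges.

\section{The quadratic form $H$}
\label{sec:qf}

For an inner edge $j$ with ends $x,x'$, put $c_j=s_jf(x)f(x')$. If $j,j'$ are
the two halves of $e\in E$, put $r_e=1/c_j+1/c_{j'}$. On the space of flows
$\xi$ of $G$, which has dimension $\beta$, we define
\[ H(\xi)=\sum_{e\in E}r_e\,\xi_e^2~. \]
Determinants are computed in a basis of the lattice of integer flows. The
first assertion of the next lemma is the Hodge splitting of \cite{CdV1}
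written in terms of flows; see also \cite{BBG}.

\begin{lemm}\label{lemm:index}
Almost surely, $\sigma=\ind H$ and
\begin{equation}\label{equ:kirch}
 \det M_{Y\setminus y}\ \prod_{x\ne y}f(x)^2=\det H\ \prod_{j~{\rm inner}}c_j~.
\end{equation}
\end{lemm}

\begin{demo}
Put $n_j=\lfloor k\ell_j/\pi\rfloor$ for an inner edge and
$n_j=\lfloor k\ell_j/\pi+1/2\rfloor$ for a tail. The form
$\int(g'^2-k^2g^2)$ is the orthogonal sum of its restrictions to two
subspaces: the functions vanishing on $Y$, and the solutions of $g''=-k^2g$ on
the edges which satisfy the Neumann condition at the free ends of the tails.
The first restriction has index $\sum n_j$ and the second one is $kM$. Hence
there are $\sum n_j+\ind M$ eigenvalues below $k^2$. The function $f$ has
$n_j$ zeros on the edge $j$, and one more if $j$ is inner and $c_j<0$. So
$\sigma=\#\{j~|~c_j<0\}-\ind M$.

Consider $Q(\go)=\sum c_j\go_j^2$ on the $1$-forms of the inner edges. Since
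$Mf=0$, we have $Q(dg)=\langle M(fg),fg\rangle$. As $\ker M=\R f$, the form
$Q$ is non-degenerate on the exact forms, with index $\ind M$. Their
orthogonal complement consists of the $\go$ for which $\xi_j=c_j\go_j$ is a
flow, and there $Q=\sum\xi_j^2/c_j=H(\xi)$. This gives $\sigma=\ind H$.

By Kirchhoff's matrix-tree theorem and its dual form, both sides of
(\ref{equ:kirch}) are equal to the sum over the spanning trees $T$ of
$\prod_{j\in T}c_j$.
\end{demo}

Let $e\in E'$ have ends $u,v$. Write $s,s'$ for the numbers $s_j$ of its
halves at $u$ and at $v$, and put $\ga_e=sf(u)$, $\ga'_e=s'f(v)$. The equation
at $w_e$ is $t_ef(w_e)=\ga_e+\ga'_e$. Once the inner phases and $f_{|X}$ are
fixed, we can therefore use the $t_e$ as coordinates instead of the $f(w_e)$.
The equation at $u\neq y$ then determines $V_u$, and we have
\begin{equation}\label{equ:coord}
 r_e=\frac{t_e}{\ga_e\ga_e'}~,\qquad
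 V_u=V_u^{e}+\frac{\gl_{e,u}}{t_e}~,\qquad
 \gl_{e,u}=\frac{\ga_e(\ga_e+\ga_e')}{f(u)^2}~,
\end{equation}
where $V_u^e$ does not depend on $t_e$. The formula at $v$ is symmetric. For a
loop, the two contributions are added, so that $\gl_{e,u}=(s+s')^2$. Almost
surely, no $\gl_{e,u}$ is zero.

\begin{lemm}\label{lemm:density}
Given the inner phases and $f_{|X}$, the density of $(t_e)_{e\in E'}$ is
proportional to
\[ |\det H|\ \prod_{e\in E'}\frac1{|t_e|\,|t_e-a_e+i|^2}\
   \prod_{v\in X\setminus y}\frac1{|V_v-a_v+im_v|^2}~. \]
\end{lemm}

\begin{demo}
Fix the inner phases. The equations $(Mf)(x)=0$, $x\neq y$, define a
birational change of variables between $(V_x)$ and $(f(x))$. Differentiating
them, we see that the Jacobian of $f\mapsto V$ is
$\pm\det M_{Y\setminus y}/\prod f(x)$. By (\ref{equ:kirch}), the density of
$f$ is proportional to
\[ |\det H|\ \prod_j|c_j|\ \prod_{x\ne y}|f(x)|^{-3}\,|V_x-a_x+im_x|^{-2}~. \]
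The two halves of $e\in E'$ contribute $|\ga_e\ga'_e|f(w_e)^2$ to
$\prod|c_j|$, and $|df(w_e)/f(w_e)|=|dt_e/t_e|$.
\end{demo}

A similar passage from a random potential to a column of the Green function is
used, for positive operators, in \cite{STZ}.

If $e$ is not a bridge of $G$, let $H_e$ be the restriction of $H$ to the flows
with $\xi_e=0$. It does not depend on $t_e$. If $\det H_e\ne0$, the Schur
complement formula gives a real number $t_e^*$, also independent of $t_e$, such
that
\begin{equation}\label{equ:schur}
 \det H=\det H_e\ \frac{t_e-t_e^*}{\ga_e\ga'_e}~,\qquad
 \sigma=\ind H_e+{\bf 1}\Big(\frac{t_e-t_e^*}{\ga_e\ga'_e}<0\Big)~.
\end{equation}

\begin{defi}
Let $L\geq1$. An edge $e\in E'$ is {\rm $L$-good} if it is not a bridge,
$\det H_e\ne0$,
\[ L^{-1}\leq|t_e|\leq L~,\qquad |t_e^*|\leq L~,\qquad |a_e|\leq L~, \]
and $|\gl_{e,u}|\leq Lm_u$ for each end $u\ne y$ of $e$. We denote by
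$\nu_L$ the number of $L$-good edges.
\end{defi}

\section{The holomorphic square root}
\label{sec:root}

\begin{prop}\label{prop:hardy}
For every integer $n$, we have
$\EE\left[\nu_L\,{\bf 1}(\sigma=n)\right]\leq C_L\sqrt{\#E}$.
\end{prop}

When $\ga_e\ga'_e<0$, we change the signs of $t_e$, $t_e^*$, $a_e$ and
$\gl_{e,u}$. This affects neither Lemma~\ref{lemm:density} nor the definition
of good edges, and now (\ref{equ:coord}) and (\ref{equ:schur}) hold with
$|\ga_e\ga'_e|$ in the denominators.

Fix signs $\varsigma\in\{\pm1\}^X$. Let $A$ be the set of the edges $e\in E'$
which are not bridges and satisfy
\[ |a_e|\leq L~,\qquad 0<\varsigma_u\gl_{e,u}\leq Lm_u
   \quad\mbox{for each end } u\ne y~. \]
It depends only on the inner phases and $f_{|X}$. We condition on these data
and on the $t_e$ with $e\notin A$, and we will show that, conditionally,
\begin{equation}\label{equ:goal}
 \sum_{e\in A}\PP(e\mbox{ is $L$-good and }\sigma=n)\leq C_L\sqrt{\#A}~.
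\end{equation}
A good edge belongs to $A$ for at least one quarter of the choices of
$\varsigma$. Averaging (\ref{equ:goal}) over the conditioning and over
$\varsigma$ thus gives the Proposition.

\subsection*{The functions $\psi$ and $\psi_e$}

All powers are principal branches, extended by continuity to the closed upper
half-plane. If $B$ is a complex symmetric matrix with $\im B\geq0$, its
eigenvalues lie in that half-plane. We denote by $\det^{1/2}B$ the product of
their square roots. It is continuous in $B$, and it equals
$|\det B|^{1/2}\,i^{\ind B}$ for real $B$. Put
\[ \psi=c\ {\det}^{1/2}H\ \prod_{e\in A}\frac1{t_e^{1/2}(t_e-a_e+i)}\
   \prod_{v\in X\setminus y}\frac1{\varsigma_v(V_v-a_v)-im_v}~. \]
By Lemma~\ref{lemm:density}, we can choose $c>0$ so that $|\psi|^2$ is the
conditional density on $\R^A$.

For $e\in A$, let $\psi_e=\lim_{t_e\to+\infty}t_e\psi$. This function of the
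other variables is given by the same formula, with $H_e$ in place of $H$,
$V_u^e$ in place of $V_u$, and the factor of $e$ replaced by a positive
constant.

Keep all variables real except one, $t=t_{e'}$, which moves in the closed upper
half-plane. Then $\det^{1/2}H$ and $\det^{1/2}H_e$ are continuous in $t$ and
their squares are affine in $t$. So they are holomorphic and $O(1+|t|^{1/2})$.
This is where the half-plane property of the Kirchhoff polynomial \cite{COSW}
enters. Moreover $\im(\varsigma_vV_v)\leq0$ by the choice of $A$, so the last
product in $\psi$ is holomorphic and bounded. Let $\Lambda>0$ and
$|\varepsilon|=1$ be constants to be fixed below, and put
\[ \chi_e(t)=\varepsilon\,(t-a_e+i)\,t^{1/2}\,(t+i\Lambda)^{-9/4}~. \]
The products $\psi\chi_{e'}$ and $\psi_e\chi_{e'}$, $e\neq e'$, are bounded,
holomorphic and $O(|t|^{-7/4})$. Cauchy's theorem gives
\begin{equation}\label{equ:cauchy}
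 \int_\R\psi\,\chi_{e'}\,dt_{e'}=0~,\qquad
 \int_\R\psi_e\,\chi_{e'}\,dt_{e'}=0\quad(e\ne e')~.
\end{equation}

When $\psi_e\ne0$, we get from (\ref{equ:coord}) and (\ref{equ:schur}), with
$t=t_e$,
\begin{equation}\label{equ:factor}
 \psi=\psi_e\,\frac{(t-t_e^*)^{1/2}}{t^{1/2}(t-a_e+i)}\,R(t)~,\qquad
 R(t)=\prod_u\frac{t}{t+\theta_u}~.
\end{equation}
The product is over the distinct ends $u\ne y$ of $e$, and
\[ \theta_u=\frac{|\gl_{e,u}|}{\varsigma_u(V_u^e-a_u)-im_u}~,\qquad
   |\theta_u|\leq L~,\qquad \im\theta_u\geq|\theta_u|^2/L~. \]

\begin{lemm}\label{lemm:compare}
We have $\int_\R|\psi|^2dt_e\geq c_L|\psi_e|^2$. If $e$ is $L$-good, then
$|\psi|^2\leq C_L|\psi_e|^2$.
\end{lemm}

\begin{demo}
On a half-line where $|t|\geq2L$ and $tt_e^*\leq0$, (\ref{equ:factor}) gives
$|\psi|^2\geq c|\psi_e|^2/t^2$. For the second bound, write
\[ \frac t{t+\theta_u}=1-\frac{|\gl_{e,u}|/t}{\varsigma_u(V_u-a_u)-im_u}~. \]
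The modulus of this number is at most $1+L/|t|\leq1+L^2$.
\end{demo}

\subsection*{The jump of the index}

\begin{lemm}\label{lemm:jump}
There are absolute constants $\varepsilon$ and $C_0$ such that, for
$\Lambda=C_0L$ and $\psi_e\neq0$, the number
\[ J_e=\int_{-\infty}^{t_e^*}\frac{\psi}{\psi_e}\,\chi_e\,dt_e \]
satisfies $\re J_e\geq c\,|t_e^*+i\Lambda|^{-3/4}$.
\end{lemm}

\begin{demo}
The integrand is $\varepsilon(t-t_e^*)^{1/2}(t+i\Lambda)^{-9/4}R(t)$. It is
holomorphic in the upper half-plane and $O(|t|^{-7/4})$, so we may integrate
instead along the ray $t=t_e^*+i\rho$, $\rho>0$. Put $\go=\Lambda-it_e^*$.
For a suitable absolute choice of $\varepsilon$,
\[ J_e=\int_0^\infty\rho^{1/2}(\rho+\go)^{-9/4}\,R(t_e^*+i\rho)\,d\rho~. \]
If $R$ is replaced by $1$, the integral equals $B(3/2,3/4)\,\go^{-3/4}$, where
$B$ is Euler's function. Since $\re\go>0$, we have
$\re\go^{-3/4}\geq\cos(3\pi/8)|\go|^{-3/4}$.

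On the ray, $|R-1|\leq\sum_u(q_u+q_u^2)$ with
$q_u=|\theta_u|/(\rho+\im\theta_u)$, and $|\rho+\go|\geq\max(\rho,|\go|)$.
Using $q_u\leq L/\rho$, the term $q_u$ contributes at most $3L|\go|^{-7/4}$.
Using
\[ \int_0^\infty\rho^{1/2}q_u^2\,d\rho
   =\frac\pi2\,\frac{|\theta_u|^2}{(\im\theta_u)^{1/2}}\leq2L^{3/2}~, \]
the term $q_u^2$ contributes at most $2L^{3/2}|\go|^{-9/4}$. As
$|\go|\geq C_0L$, these errors are a small multiple of $|\go|^{-3/4}$ when
$C_0$ is large.
\end{demo}

\subsection*{Proof of the inequality (\ref{equ:goal})}

Consider the function
\[ \varphi=\sum_{e\in A}\overline{\chi_e(t_e)}\ \psi_e~. \]
By Lemma~\ref{lemm:compare}, $\psi_e$ has $L^2$ norm at most $C_L$ on
$\R^{A\setminus e}$, and the same holds for $\chi_e$ on $\R$. The terms of
$\varphi$ are pairwise orthogonal. Indeed, in the scalar product of the terms
$e$ and $e'$, the only factors which depend on $t_{e'}$ are $\psi_e$ and
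$\chi_{e'}$, and (\ref{equ:cauchy}) applies. Hence
\[ \|\varphi\|_{L^2(\R^A)}\leq C_L\sqrt{\#A}~. \]

Let $F(\sigma)={\bf 1}(\sigma\geq n)+{\bf 1}(\sigma\geq n+1)$. By
(\ref{equ:schur}), where $\psi_e\neq0$ we have
\[ F(\sigma)=F(\ind H_e)+{\bf 1}(\ind H_e\in\{n-1,n\})\,{\bf 1}(t_e<t_e^*)~. \]
The first term does not depend on $t_e$, so it disappears by
(\ref{equ:cauchy}) when we integrate against $\psi\chi_e$. We obtain
\[ \int_{\R^A}F(\sigma)\,\psi\,\bar\varphi
  =\sum_{e\in A}\int_{\R^{A\setminus e}}
   {\bf 1}(\ind H_e\in\{n-1,n\})\ |\psi_e|^2\,J_e~. \]
By Lemma~\ref{lemm:jump}, the real part of each integrand is non-negative, and
it is at least $c_L|\psi_e|^2$ where $|t_e^*|\leq L$ and
$\ind H_e\in\{n-1,n\}$. These two conditions hold when $e$ is good and
$\sigma=n$. In that case we also have $|t_e|\leq L$ and
$|\psi|^2\leq C_L|\psi_e|^2$. So the real part of the right-hand side is at
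least $c_L$ times the left-hand side of (\ref{equ:goal}). On the other hand,
$|\int F(\sigma)\psi\bar\varphi|\leq2\|\varphi\|$ by the Cauchy-Schwarz
inequality. This proves (\ref{equ:goal}) and Proposition~\ref{prop:hardy}.

\section{Counting the good edges}
\label{sec:count}

\begin{prop}\label{prop:count}
For every $N\geq10$ there is $L$, depending only on $N$, such that, if
$\beta\geq8$,
\[ \PP(\nu_L<\beta/2)\leq C_KN^{-1/4}~. \]
\end{prop}

Let $e\in E'$ have ends $u,v$, and write $w=w_e$, $t=t_e$, with the original
sign conventions of Section~\ref{sec:qf}. Put $U=Y\setminus\{y,w\}$. Let $\cG$
be the inverse of $M_U$, extended by $0$ to $Y\times Y$. Let $g$ be the
solution of
\[ g(y)=1~,\qquad g(w)=0~,\qquad Mg=0\ \mbox{ on }U~. \]
We write $g_u,f_u,\dots$ for $g(u),f(u),\dots$. One of the ends of $e$ can be
joined to $y$ without passing through $w$. By Lemma~\ref{lemm:cauchy} in
Appendix~\ref{app:cauchy}, $g_u$ and $g_v$ are therefore almost surely not
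both zero. Put
\[ \gamma=sg_u+s'g_v~,\qquad t_0=s^2\cG_{uu}+2ss'\cG_{uv}+s'^2\cG_{vv}~, \]
and, when $g_ug_v\neq0$,
\[ b_u=\frac{\gamma(s\cG_{uu}+s'\cG_{uv})}{g_u}~,\qquad
   b_v=\frac{\gamma(s\cG_{uv}+s'\cG_{vv})}{g_v}~,\qquad
   b_0=\frac{\gamma^2\cG_{uv}}{g_ug_v}~. \]
None of these quantities depends on the tail at $w$.

\begin{defi}
The edge $e$ is {\rm regular} if
\begin{itemize}
\item[(i)] $|s|,|s'|\leq N$ and $N^{-1}\leq|t|\leq N$;
\item[(ii)] $N^{-1}\leq m_x|\cG_{xx}|\leq N$ for each end $x\ne y$;
\item[(iii)] $|\cG_{uv}\,g_u|\leq N|g_v|$ and $|\cG_{uv}\,g_v|\leq N|g_u|$;
\item[(iv)] when $g_ug_v\ne0$, the numbers $t-t_0+b$ with
$b\in\{0,b_u,b_v,b_0\}$ have modulus at least $N^{-1}$.
\end{itemize}
It {\rm points to} its end $v\ne y$ if $|g_u|>N^4m_v|g_v|$.
\end{defi}

\begin{lemm}\label{lemm:regular}
An edge is regular with probability at least $1-C_KN^{-1/4}$.
\end{lemm}

\begin{demo}
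By Lemma~\ref{lemm:cauchy}, $t$ is a centered Cauchy variable of scale $3$,
and $1/\cG_{xx}$ is a centered Cauchy variable of scale $d_x+m_x$. By
(\ref{equ:K}), this scale lies between $m_x$ and $(K+1)m_x$. So (i) and (ii)
fail with probability at most $C_K/N$. The same is true of (iv), because the
density of $t$ given the other phases is at most $1/\pi$.

Condition (iii) is trivial if $y$ is an end of $e$, and follows from (ii) if
$e$ is a loop. In the remaining case we use a rank-one averaging, as in
\cite{AM}. Put $\tau=1/\cG_{uu}$. Eliminating the vertices of
$U\setminus u$, we find
\[ \tau=V_u-\tau_1~,\qquad g_u=\gamma_1/\tau~,\qquad
   g_v=\gamma_2+\phi\,g_u~,\qquad \cG_{uv}=\phi/\tau~, \]
where $\tau_1,\gamma_1,\gamma_2,\phi$ do not depend on the tails at $u$.
Outside an event of probability $C_KN^{-1/4}$, we have
$N^{-1/2}\leq|\tau|\leq N^{1/4}m_u$. If moreover $|\cG_{uv}g_u|>N|g_v|$, then
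\[ |\gamma_2\tau+\phi\gamma_1|<N^{-1/2}|\phi\gamma_1|~. \]
This forces $\gamma_2\ne0$ and $|\tau-\tau_0|<N^{-1/2}|\tau_0|$, with
$\tau_0=-\phi\gamma_1/\gamma_2$. Hence $|\tau_0|\leq2|\tau|$ and
$|\tau-\tau_0|\leq2N^{-1/4}m_u$. Given all the phases except those of the
tails at $u$, the density of $\tau$ is at most $1/(\pi m_u)$. So the last
event has probability at most $CN^{-1/4}$. The other inequality in (iii) is
symmetric.
\end{demo}

\begin{lemm}\label{lemm:good}
Almost surely, a regular edge which points to none of its ends is $L$-good,
with $L$ depending only on $N$.
\end{lemm}

\begin{demo}
Here $g_ug_v\neq0$, so $e$ is not a bridge, and (iii) gives
$|\cG_{uv}|\leq N$. If $u\neq y$, we have $|g_v/g_u|\leq N^4m_u$. If $u=y$, we
have $\cG_{uu}=\cG_{uv}=0$. The same holds with $u$ and $v$ exchanged. It
follows from (i), (ii) and (iii) that $t_0,b_u,b_v,b_0$ are bounded by $C_N$.

Put $x=f(w)$. On $U\cup\{y\}$ we have $f=g+x(s\cG_{\cdot u}+s'\cG_{\cdot v})$,
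and the equation at $w$ gives $x=\gamma/(t-t_0)$. Therefore
\begin{equation}\label{equ:ratio}
 \frac{f_u}{g_u}=\frac{t-t_0+b_u}{t-t_0}~,\qquad
 \frac{f_v}{g_v}=\frac{t-t_0+b_v}{t-t_0}~.
\end{equation}
By (iv), the moduli of these ratios lie between $c_N$ and $C_N$. So
$|f_v/f_u|\leq C_Nm_u$ if $u\ne y$, and hence $|\gl_{e,u}|\leq C_Nm_u$. The
same argument applies at $v$. Also $|a_e|\leq2N$.

It remains to bound $t_e^*$. Let $M^0$ be obtained from $M_U$ by subtracting
$sx/f_u$ from the diagonal entry at $u$ and $s'x/f_v$ from the one at $v$ (an
end equal to $y$ is ignored). This is the matrix of the graph without $w$ for
which the same $f$ is a solution. It satisfies (\ref{equ:kirch}) with $H_e$ in
place of $H$ and with $w$ and the halves of $e$ left out. Comparing the two
identities and using (\ref{equ:schur}), we see that $\det H_e\ne0$ as soon as
$\det M^0\neq0$, and that in this case
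\[ (t-t_e^*)\det M^0=\det M_{Y\setminus y}=(t-t_0)\det M_U~. \]
Now $M^0-M_U$ has rank at most $2$, and
\begin{eqnarray*}
 f_uf_v\,\frac{\det M^0}{\det M_U}
 &=&(f_u-sx\cG_{uu})(f_v-s'x\cG_{vv})-ss'x^2\cG_{uv}^2\\
 &=&g_ug_v+x\gamma\,\cG_{uv}\ =\ g_ug_v\,\frac{t-t_0+b_0}{t-t_0}~.
\end{eqnarray*}
This is not zero by (iv). With (\ref{equ:ratio}), we obtain
\[ t-t_e^*=\frac{(t-t_0+b_u)(t-t_0+b_v)}{t-t_0+b_0}~, \]
which is bounded by $C_N$.
\end{demo}

We now show that, most of the time, at most one edge points to a given vertex.
Let $v\in X\setminus y$. Let $h$ be the solution of
\[ h(y)=1~,\qquad h(v)=0~,\qquad Mh=0\ \mbox{ on }Y\setminus\{y,v\}~. \]
For an inner edge $j$ joining $v$ to $x_j$, put $p_j=s_jh(x_j)$. We say that
$j$ is {\it dominant} at $v$ if $x_j\neq y$ and
\[ \Big|\sum_{l\ne j}p_l\Big|<\frac5N\,|p_j|~. \]
Let $n_v$ be the number of dominant edges at $v$.

\begin{lemm}\label{lemm:dominant}
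If a regular edge $e$ points to $v$, its half $j$ at $v$ is dominant at $v$.
Moreover $\EE(n_v-1)_+\leq CN^{-1/4}d_v$.
\end{lemm}

\begin{demo}
An edge which points to $v$ is not a loop. Put $x=h(w)$ and
$S=\sum_{l\ne j}p_l$, so that $|p_j|\geq|x|$. On $U\cup\{y\}$ we have
$h=g+sx\cG_{\cdot u}-S\cG_{\cdot v}$. The equations $h(v)=0$ and $tx=sh(u)$
become
\[ S\cG_{vv}=g_v+sx\cG_{uv}~,\qquad
   g_u=x(t/s-s\cG_{uu})+S\cG_{uv}~. \]
Put $\epsilon=|g_v/g_u|<1/(N^4m_v)$. By (iii), $|\cG_{uv}|\leq N\epsilon$. The
second equation gives $|g_u|\leq2N^2|x|+N\epsilon|S|$. The first one then
gives
\[ \frac{|S|}{Nm_v}\leq\epsilon|g_u|+N^2\epsilon|x|
   \leq3N^2\epsilon|x|+N\epsilon^2|S|~. \]
Hence $|S|\leq4|x|/N$. We have $x\neq0$, since otherwise $S=0$ and $g_u=0$.
So $j$ is dominant.

If two edges $j\ne j'$ are dominant and $|p_j|\leq|p_{j'}|$, then
\begin{equation}\label{equ:pair}
 \Big|\,p_{j'}+\sum_{l\ne j,j'}p_l\,\Big|<\frac5N\,|p_{j'}|~.
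\end{equation}
Fix all the phases except $\gk=\gk_{j'}$. The system defining $h$ involves
$\gk$ only through the term $\cot\gk$ in the diagonal entry at $x_{j'}$. Put
$\Delta=\sin\gk\,\det M_{Y\setminus\{y,v\}}$. By Cramer's rule,
$\Delta p_{j'}$ is a constant $P$, while $\Delta\sum_{l\ne j,j'}p_l$ has the
form $P'\cos(\gk-\gk_0)$. Inequality (\ref{equ:pair}) requires $P\ne0$ and
$|P'|\geq|P|/2$, and it confines the cosine to an interval of length at most
$20/N$. By (\ref{equ:cos}), its probability is at most $CN^{-1/2}$. Thus
$\EE[n_v(n_v-1)]\leq CN^{-1/2}d_v^2$. We conclude with
$(n_v-1)_+\leq\sqrt{n_v(n_v-1)}$ and Jensen's inequality.
\end{demo}

Let $Z$ be the number of irregular edges plus $\sum_v(n_v-1)_+$. By
Lemmas~\ref{lemm:good} and \ref{lemm:dominant},
\[ \nu_L\geq\#E'-\#X-Z\geq\beta-2-Z~. \]
By Lemmas~\ref{lemm:regular} and \ref{lemm:dominant},
$\EE Z\leq C_KN^{-1/4}\beta$. For $\beta\geq8$, the event $\nu_L<\beta/2$
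implies $Z>\beta/4$. Markov's inequality gives Proposition~\ref{prop:count}.

\medskip
Putting Propositions~\ref{prop:hardy} and \ref{prop:count} together, we get,
for $\beta\geq8$,
\begin{equation}\label{equ:tail}
 \mu_o(\sigma\in I)\leq\PP(\nu_L<\beta/2)
 +\frac2\beta\sum_{n\in I}\EE[\nu_L{\bf 1}(\sigma=n)]
 \leq C_KN^{-1/4}+C_N\frac{\#I}{\sqrt\beta}~.
\end{equation}
The final bound is trivial for $\beta<8$. This is the inequality of
Theorem~\ref{theo:main} for every tail $o$. Together with
Appendix~\ref{app:inner}, it completes the proof.

\appendix
\section{Cauchy laws}
\label{app:cauchy}

The first part of the next lemma is the averaging principle behind Lloyd's
model \cite{Ll}. We denote by $D_x$ the degree of $x$ in $\Gamma$.

\begin{lemm}\label{lemm:cauchy}
Let $U\subset Y\setminus y$. The matrix $M_U$ is almost surely invertible. For
$x\in U$, the variable $1/(M_U^{-1})_{xx}$ is a centered Cauchy variable of
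scale $D_x$. Let $g$ be equal to $1$ at $y$, vanish outside $U\cup\{y\}$, and
satisfy $Mg=0$ on $U$. Then almost surely $g(x)\neq0$ for every $x$ which can
be joined to $y$ inside $U\cup\{y\}$.
\end{lemm}

\begin{demo}
The entries of $M$ are rational functions of the $z_j=e^{i\gk_j}$. An inner
edge contributes to $M$ a $2\times2$ block with constant eigenvectors and
eigenvalues $\cot(\gk_j/2)$ and $-\tan(\gk_j/2)$. A tail contributes
$-\tan\gk_j$. For $|z_j|<1$ these numbers have negative imaginary parts, and
they equal $-i$ at $z_j=0$. So $\im M_U<0$ in the open polydisc, and
$M_U=-i\,{\rm diag}(D_x)$ at its center. In particular, the rational function
$\det M_U$ is not identically zero.

For $\tau>0$, the function $\exp(i\tau(M_U^{-1})_{xx})$ is holomorphic and
bounded in the polydisc. Its mean over the torus is its value
$e^{-\tau/D_x}$ at the center. Thus $(M_U^{-1})_{xx}$ is a centered Cauchy
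variable of scale $1/D_x$, and its inverse is one of scale $D_x$.

Finally, take $0<|z_j|<1$ on a simple path from $y$ to $x$, and $z_j=0$ on the
other edges. The system defining $g$ becomes tridiagonal along the path, with
non-zero off-diagonal entries, so $g(x)\neq0$. The rational function $g(x)$ is
therefore not identically zero.
\end{demo}

\section{The measures $\mu_j$ of the inner edges}
\label{app:inner}

Let $j$ be an inner edge. It is a half of some $e\in E$, and we call $j'$ the
other half and $o$ the tail at $y=w_e$. By (c), for every $\delta>0$,
\[ \mu_j(\sigma\in I)\leq\mu_j(A_o<\delta A_j)+\delta^{-2}\mu_o(\sigma\in I)~. \]
In view of (\ref{equ:tail}), Theorem~\ref{theo:main} for $\mu_j$ follows from
the next lemma, by choosing first $\delta$ and then $N$.

\begin{lemm}
For $0<\delta<1/2$, we have $\mu_j(A_o<\delta A_j)\leq C/\log(1/\delta)$.
\end{lemm}

\begin{demo}
Let $u$ and $v$ be the ends of $j$ and $j'$ in $X$. Remove $y$ and its three
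edges, and attach two half-lines at $u$ and $v$ in place of $j$ and $j'$. The
scattering matrix $S$ of this open graph is a $2\times2$ unitary matrix which
depends only on the remaining phases. As a function of the $z_l=e^{i\gk_l}$,
the reflection coefficient $S_{22}$ at $v$ is holomorphic and bounded by $1$ in
the polydisc. Its value at the center is $2/D_v-1$, of modulus at least $1/2$
because $D_v\geq4$. By subharmonicity, the mean of $\log|S_{22}|$ is at least
$-\log2$. Using (c), we get
\[ \mu_j(|S_{22}|<\sqrt\delta)\leq C/\log(1/\delta)~. \]

Write $f=\re(\zeta_1e^{-ix})$ on $j$ and $f=\re(\zeta_2e^{-ix})$ on $j'$, where
$x$ is the distance from $u$ or from $v$. Then $\bar\zeta=S\zeta$. Normalize
$A_j=|\zeta_1|=1$. Unitarity gives
\[ |\bar\zeta_2-S_{22}\zeta_2|^2=|S_{21}|^2=1-|S_{22}|^2~. \]
Assume that $A_o<\delta$, and put $\gk=\gk_{j'}$. Then $|f(y)|<\delta$, and the
Kirchhoff condition at $y$ gives $|\zeta_2|=1+O(\delta)$. Hence
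$\zeta_2e^{-i\gk}=\pm i+O(\delta)$, and the previous identity becomes
\[ |S_{22}|^2+\re(S_{22}e^{2i\gk})=O(\delta)~. \]
If $|S_{22}|\geq\sqrt\delta$, this confines $\cos(2\gk+\arg S_{22})$ to an
interval of length $O(\sqrt\delta)$ which depends only on $S$. Under $\mu_j$,
the phase $\gk$ is uniform and independent of $S$. By (\ref{equ:cos}), this
event has probability $O(\delta^{1/4})$.
\end{demo}

\end{document}
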